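\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hyp}{Assumption}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\ii}{{\rm i}}
\newcommand{\ee}{{\rm e}}
\newcommand{\dd}{{\rm d}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title{\bf Bounded motions of a viscous planar fluid\\
under spatially quasi-periodic forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Navier--Stokes equations in the whole plane, without friction, driven by a force which is quasi-periodic in space and depends arbitrarily on time. At small Reynolds number, and under a Bryuno or Diophantine condition on the spatial frequencies, we construct for every mean velocity a solution which is bounded for all times. It is locally unique, it is steady or time-periodic when the force is, and it attracts small almost periodic data as well as perturbations of finite energy. Boundedness fails without an arithmetic condition, and stability fails in three dimensions.
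\end{abstract}

\section{Introduction}

This paper deals with the long-time behaviour of a viscous fluid which fills the plane and is stirred everywhere. The aim is to bound the velocity uniformly in time with no help from friction, walls or periodicity.

The equations, with unit viscosity, are
\begin{equation}\label{NS}
\partial_t u+(u\cdot\nabla)u+\nabla p=\Delta u+f,\qquad \nabla\cdot u=0,\qquad x\in\R^2 .
\end{equation}
Solutions of the Cauchy problem are understood in the mild sense, in which bounded solutions are unique \cite{GMS,Ga}. The force is real, has zero average and is quasi-periodic in space:
\begin{equation}\label{force}
f(t,x)=\sum_{\nu\in\Z^d_*}f_\nu(t)\,\ee^{\ii\xi_\nu\cdot x},\qquad \xi_\nu=\Omega\nu,\qquad \Z^d_*=\Z^d\setminus\{0\}.
\end{equation}
Here $\Omega$ is a real $2\times d$ \emph{frequency matrix}. The coefficients $f_\nu$ are only required to be bounded and continuous on $\R$. For any function $h$ of time we write $h^*=\sup_t|h(t)|$. Given a weight $W\ge1$ on $\Z^d_*$, we measure the force by $\|f\|_W=\sum_\nu W(\nu)f_\nu^*$.

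For $d>2$ the wave vectors $\xi_\nu$ accumulate at the origin, so that the viscous damping rates $|\xi_\nu|^2$ are small divisors. With $|\nu|=|\nu_1|+\dots+|\nu_d|$, set
\begin{equation}
\alpha_j=\min\big\{1,\ \min\{|\xi_\nu|:0<|\nu|\le2^j\}\big\},\qquad
\mathfrak B(\Omega)=\sum_{j\ge0}2^{-j}\log\frac1{\alpha_j}.
\end{equation}
Either of the following hypotheses will suffice.

\begin{hyp}\label{A1}
The Bryuno condition $\mathfrak B(\Omega)<\infty$ holds, and $\|f\|_W<\infty$ with $W(\nu)=\ee^{\bar\sigma|\nu|}$ for some $\bar\sigma>0$.
\end{hyp}

\begin{hyp}\label{A2}
There are $\gamma,\tau>0$ such that $|\xi_\nu|\ge\gamma|\nu|^{-\tau}$ on $\Z^d_*$, and $\|f\|_W<\infty$ with $W(\nu)=|\nu|^s$ for some $s>33\tau$.
\end{hyp}

Almost every $\Omega$ satisfies both arithmetic conditions. So do the frequency matrices of patterns with fivefold, eightfold or twelvefold symmetry.

Planar flows with non-decaying data exist globally \cite{GMS}, but their size at large times is a long-standing open problem \cite{Z,Ga}. The best general estimates known to us are $\|u(t)\|_{L^\infty}=O(t^3)$ for a steady force \cite{CZ} and $O(t)$ without force \cite{CZ,Ga}. Uniform bounds have been obtained after adding Ekman friction \cite{Z}, in a strip with walls \cite{AZ}, and for unforced flows which are periodic in one direction \cite{GS} or small in a scale-invariant norm \cite{GIMS}. On a torus the Laplacian has a spectral gap, and the response to a small force follows from the contraction principle \cite{Mon}. Spatially quasi-periodic solutions of the Euler equations are studied in \cite{ST}.

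Steady and time-periodic flows in the whole plane are delicate even for small forces, and the corresponding problems are ill-posed in critical Besov spaces \cite{F1,F2}. The available theory concerns flows which approach a constant at infinity; see \cite{GKR} for existence and \cite{Un} for stability near a uniform stream. For a quasi-periodic force, even a small trigonometric polynomial, we know of no theorem giving a bounded solution, apart from special cases in which the nonlinearity is a gradient.

Here we settle the boundedness problem for quasi-periodic forces at small Reynolds number. The flow starting from rest, or from any small almost periodic datum, stays bounded and converges uniformly to a \emph{response solution}, that is a solution defined for all $t\in\R$ with the spatial frequencies of the force. No condition is placed on the mean velocity or on the time frequencies, and no amplitude below the threshold is excluded. General bounded forces and large Reynolds numbers are not covered.

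The main obstacle is that a long wave of wave vector $\eta$ is damped at rate $|\eta|^2$, while it feeds back on itself through the stirred flow at rate $|\eta|$. However small the force, the feedback dominates as $\eta\to0$. This is the kinetic alpha effect, known from formal expansions around periodic flows \cite{FSS,DF}. In the plane it is described by a purely imaginary scalar, so it shifts phases and cannot cancel the damping. Complex conjugation is used in the same way in \cite[Section 3]{Ge}, to prevent a self-energy from cancelling a small divisor in a forced ordinary differential equation. We isolate the feedback by means of a corrector, as in homogenisation; see \cite{Ko} for linear quasi-periodic operators. The corrector is the derivative of the solution with respect to the mean velocity, so the reduction is akin to automatic reducibility in KAM theory \cite{LGJV}. Artificial dissipation in Newton's method and approximation by analytic functions both go back to Moser \cite{Mo}.

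Section \ref{s2} contains the statements. The linearised equation, on which everything else rests, is treated in Section \ref{s3}. The response solution is built in Section \ref{s4}, and Section \ref{s5} shows that it is an attractor. Section \ref{s6} is devoted to negative results and Section \ref{s7} to some remaining questions.

\section{Setting of the problem}\label{s2}

Write $\xi^\perp=(-\xi_2,\xi_1)$, $\xi\wedge\eta=\xi^\perp\cdot\eta$, $\jb\xi=1+|\xi|$ and $e_\eta=\ee^{\ii\eta\cdot x}$. We seek $u=c+\nabla^\perp\psi$, where $c\in\R^2$ and $\psi=\sum_{\nu\neq0}\psi_\nu(t)e_{\xi_\nu}$. The spatial average of \eqref{NS} is satisfied for every $c$. The other Fourier components give
\begin{equation}\label{psi}
(\partial_t+c\cdot\nabla-\Delta)\psi+\tfrac12B(\psi,\psi)=g,\qquad g_\nu=-\ii\,\frac{\xi_\nu\wedge f_\nu}{|\xi_\nu|^2}.
\end{equation}
Here $\frac12B(\psi,\psi)=\Delta^{-1}(\nabla^\perp\psi\cdot\nabla\Delta\psi)$. The symmetric bilinear map $B$ acts on plane waves by
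\begin{equation}\label{b}
B(e_\xi,e_\eta)=b(\xi,\eta)\,e_{\xi+\eta},\qquad b(\xi,\eta)=\frac{(\xi\wedge\eta)(|\xi|^2-|\eta|^2)}{|\xi+\eta|^2},\qquad b(\xi,-\xi)=0 .
\end{equation}
Stream functions, and the equations for them, are always taken modulo functions of $t$ alone.

Define two auxiliary weights by $W_1=\ee^{\bar\sigma|\nu|/2}$, $W_2=\ee^{\bar\sigma|\nu|/4}$ under Assumption \ref{A1}, and by $W_1=|\nu|^{s-3\tau}$, $W_2=|\nu|^{10\tau}$ under Assumption \ref{A2}. Dropping $B$ from \eqref{psi} we obtain the Stokes flow $\Psi$, whose size we call the \emph{Reynolds number}:
\begin{equation}\label{Re}
\Psi_\nu(t)=\int_{-\infty}^t\ee^{-(|\xi_\nu|^2+\ii c\cdot\xi_\nu)(t-t')}g_\nu(t')\,\dd t',\qquad
\e=\sum_{\nu}W_1(\nu)\jb{\xi_\nu}^2\,\Psi_\nu^* .
\end{equation}
One has $\Psi_\nu^*\le|\xi_\nu|^{-3}f_\nu^*$, and under the Bryuno condition $|\xi_\nu|^{-1}$ grows more slowly than any exponential. Hence $\e\le C\|f\|_W$ in both cases, with $C$ independent of $c$.

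In the next two theorems $\e_0$ and $C$ are positive constants which depend only on $\Omega$ and on the constants in the chosen Assumption, while $r_0>0$ is absolute.

\begin{theorem}\label{T1}
Let Assumption \ref{A1} or Assumption \ref{A2} hold, let $c\in\R^2$, and suppose $\e\le\e_0$.
\begin{enumerate}
\item[(i)] Equation \eqref{NS} has a real classical solution $U=c+\nabla^\perp\psi$ on $\R\times\R^2$, with
\[
\sum_\nu W_2(\nu)\jb{\xi_\nu}^2\psi_\nu^*\le C\e .
\]
\item[(ii)] Let $U'=c+\nabla^\perp\psi'$ solve \eqref{NS} on $\R\times\R^2$ with a force $f'$ of the form \eqref{force}. If $\sum\jb{\xi_\nu}^2(\psi'_\nu)^*<\infty$ and $\sum(\psi'_\nu)^*\le r_0$, then
\[
\sup_{t,x}|U-U'|^2\le\sum_\nu|\xi_\nu|^{-1}(f_\nu-f'_\nu)^* .
\]
In particular $U$ is unique in this class. It is steady, periodic or almost periodic in time whenever $f$ is.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{T2}
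Under the same hypotheses, consider \eqref{NS} with a real divergence-free initial datum $u_0$.
\begin{enumerate}
\item[(i)] Let $u_0=c+\sum_\eta u_{0,\eta}e_\eta$, where $\eta$ runs over any countable subset of $\R^2\setminus\{0\}$. If $\sum|u_{0,\eta}|<\infty$ and $\sum|\eta|^{-1}|u_{0,\eta}|\le r_0$, then
\[
\sup_{t\ge0}\|u(t)-c\|_{L^\infty}\le C\Big(\e+\sum_\eta(1+|\eta|^{-1})|u_{0,\eta}|\Big).
\]
Moreover $\|u(t)-U(t)\|_{L^\infty}$ is square integrable on $(0,\infty)$ and tends to zero.
\item[(ii)] Let $u_0=U(0)+v_0$ with $v_0\in L^2(\R^2)$ and $C\e\|v_0\|_{L^2}\le1$. Then $\|u(t)-U(t)\|_{L^2}$ never exceeds $2\|v_0\|_{L^2}$, and tends to zero.
\end{enumerate}
\end{theorem}

The theorems apply, for all $c$ at once, when $\|f\|_W$ is small. They also cover forces of any size in a fast stream. Indeed, let $f$ be steady, and let $c\to\infty$ along a ray which is not orthogonal to any $\xi_\nu$ with $f_\nu\ne0$. Then $\e\to0$ by dominated convergence.

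The last result shows that both the arithmetic and the dimension matter.

\begin{theorem}\label{T3}
\begin{enumerate}
\item[(i)] Let $W$ be one of the weights above. Suppose that $\xi_\nu\ne0$ on $\Z^d_*$ but $\inf_\nu W(\nu)|\xi_\nu|=0$. Then there are steady forces, with $\|f\|_W$ arbitrarily small, for which no solution of \eqref{NS} is bounded on $(0,\infty)\times\R^2$.
\item[(ii)] In $\R^3$ there are arbitrarily small trigonometric polynomial forces of fixed degree which sustain a linearly unstable steady flow arbitrarily close to a constant.
\end{enumerate}
\end{theorem}

Part (ii) is the instability of \cite{FSS}, of which we include a short proof.

The change of variables $x\mapsto x+ct$ multiplies each Fourier coefficient by a function of modulus one, and so preserves all the quantities above. In Sections \ref{s3}--\ref{s5} we therefore take $c=0$.

\section{The linearised equation and its small divisors}\label{s3}

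For a scalar or vector series $\phi=\sum_{\nu\ne0}\phi_\nu(t)e_{\xi_\nu}$ with continuous coefficients, and for $\sigma\ge0$, set
\[
|\phi|_\sigma=\sum_\nu\ee^{\sigma|\nu|}\phi_\nu^*,\qquad \|\phi\|_\sigma=\sum_\nu\ee^{\sigma|\nu|}\jb{\xi_\nu}^2\phi_\nu^* .
\]
Define also the real function
\[
m(\xi,\zeta)=\frac{2(\xi\wedge\zeta)(\xi\cdot\zeta)}{|\zeta|^2},\qquad m(\xi,0)=0,
\]
which is even in each of its two arguments.

\begin{lemma}\label{Lsym}
With $\zeta=\xi+\eta$ one has
\begin{equation}\label{bm}
|b(\xi,\eta)|\le2|\xi||\eta|,\qquad b(\xi,\eta)=m(\xi,\zeta)-\xi\wedge\zeta=m(\eta,\zeta)+\xi\wedge\eta .
\end{equation}
Moreover, for all $\xi,\eta$ and all $\zeta\neq0$,
\begin{equation}\label{mlip}
|m(\xi,\zeta)|\le|\xi|^2,\qquad |m(\xi,\zeta+\eta)-m(\xi,\zeta)|\le4|\xi|^2\min\{1,|\eta|/|\zeta|\}.
\end{equation}
\end{lemma}

\begin{proof}
Since $\xi\wedge\eta=\zeta\wedge\eta=\xi\wedge\zeta$ and $|\xi|^2-|\eta|^2=\zeta\cdot(\xi-\eta)$, for $\zeta\ne0$ we have
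\begin{equation}\label{bmult}
b(\xi,\eta)=|\zeta|^{-2}\big((\zeta\wedge\eta)(\zeta\cdot\xi)+(\zeta\wedge\xi)(\zeta\cdot\eta)\big).
\end{equation}
This gives the bound on $b$. The identities in \eqref{bm} follow from $|\xi|^2-|\eta|^2=2\xi\cdot\zeta-|\zeta|^2$ and the symmetry of $b$; for $\zeta=0$ all terms vanish.

Next, $m(\xi,\zeta)=|\xi|^2\sin2\vartheta$, where $\vartheta$ is the angle from $\xi$ to $\zeta$. This proves the first bound in \eqref{mlip}, and the second when $|\eta|\ge|\zeta|/2$. If $|\eta|<|\zeta|/2$, the angle between $\zeta$ and $\zeta+\eta$ is at most $2|\eta|/|\zeta|$.
\end{proof}

In particular
\begin{equation}\label{Bnorm}
|B(\phi,\phi')|_\sigma\le2|\nabla\phi|_\sigma|\nabla\phi'|_\sigma\le\|\phi\|_\sigma\|\phi'\|_\sigma .
\end{equation}

The linearisation of \eqref{psi} at a real series $\psi$ is $L_\psi=\partial_t-\Delta+B(\psi,\cdot)$. Let $\chi$ be a series with values in $\R^2$ and with $C^1$ coefficients. We call $\chi$ a \emph{corrector} for $\psi$ if the defect
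\begin{equation}\label{H}
H=L_\psi\chi-\nabla^\perp\psi
\end{equation}
vanishes. For now $H$ is only assumed to have finite norm.

Define the operator $T=1+S$ by
\[
S(t)e_\eta=\ii\sum_\nu\big(\eta\cdot\chi_\nu(t)\big)e_{\eta+\xi_\nu}\quad\text{if }|\eta|\le1,\qquad S(t)e_\eta=0\quad\text{if }|\eta|>1 .
\]
For $|\eta|\le1$ one has $|\eta+\xi|\le\jb\xi$, and always $\jb{\eta+\xi}\le\jb\eta\jb\xi$. Hence, if $\|\chi\|_\sigma\le\beta$,
\begin{equation}\label{S}
|Sw|_\sigma\le\beta|w|_\sigma,\qquad|\nabla Sw|_\sigma\le\beta|\nabla w|_\sigma,\qquad\|Sw\|_\sigma\le\beta\|w\|_\sigma .
\end{equation}
Let $A(t)$ be the Fourier multiplier with symbol
\begin{equation}\label{a}
a(t,\eta)=\sum_\nu m(\xi_\nu,\eta)\,\psi_\nu(t)\,\eta\cdot\chi_{-\nu}(t)\quad\text{if }|\eta|\le1,\qquad a(t,\eta)=0\quad\text{if }|\eta|>1,
\end{equation}
and put $\DD=\partial_t-\Delta+\ii A$. Finally, for $\mu\ge0$, let $\lambda_\mu(\xi)=\max\{|\xi|,\sqrt\mu\}$ and
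\begin{equation}\label{N}
N_{\sigma,\mu}(\psi,\chi)=\sum_{\nu\ne0}\frac{\ee^{\sigma|\nu|}}{\lambda_\mu(\xi_\nu)}\sum_{\nu'+\nu''=\nu}|\xi_{\nu'}|^2\psi_{\nu'}^*\chi_{\nu''}^* .
\end{equation}

\begin{lemma}\label{Lnf}
Let $\psi$ and $\chi$ be real, with $\|\psi\|_\sigma+\|\chi\|_\sigma\le\beta\le1$. Let $\mu>0$, or else $\mu=0$ and $H=0$. Then $a(t,\eta)$ is real and odd in $\eta$, it satisfies $|a(t,\eta)|\le|\eta|$, and
\begin{equation}\label{nf}
L_\psi T=T\DD+R,\qquad R(t)e_\eta=\sum_{\nu\in\Z^d}R_\nu(t,\eta)\,e_{\eta+\xi_\nu}.
\end{equation}
For all $t\in\R$ and $\eta\in\R^2$ one has $|R_\nu(t,\eta)|\le r_\nu(|\eta|^2+\mu)$, where
\begin{equation}\label{rho}
\sum_{\nu\in\Z^d}\ee^{\sigma|\nu|}r_\nu\le\rho:=2\beta+4N_{\sigma,\mu}(\psi,\chi)+\mu^{-1/2}|H|_\sigma .
\end{equation}
The last term is omitted if $\mu=0$.
\end{lemma}

\begin{proof}
Complex conjugation changes $\psi_\nu\chi_{-\nu}$ into $\psi_{-\nu}\chi_\nu$, while $m(\xi_{-\nu},\eta)=m(\xi_\nu,\eta)$. Hence $a$ is real. It is odd because $m$ is even in $\eta$, and $|a|\le\beta^2|\eta|$ by \eqref{mlip}.

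If $|\eta|>1$, then \eqref{nf} holds with $R_0=0$ and $R_\nu=b(\xi_\nu,\eta)\psi_\nu$. Thus $|R_\nu|\le2|\xi_\nu|\psi_\nu^*|\eta|^2$.

Now let $|\eta|\le1$. Put $\theta_\nu=\ii\eta\cdot\chi_\nu$ and $\theta_0=\psi_0=0$. For a scalar function $y(t)$,
\[
L_\psi T(ye_\eta)=(\dot y+|\eta|^2y)\,Te_\eta+y\sum_{\nu\in\Z^d}Q_\nu\,e_{\eta+\xi_\nu},
\]
where
\[
Q_\nu=\dot\theta_\nu+(|\xi_\nu|^2+2\xi_\nu\cdot\eta)\theta_\nu+b(\xi_\nu,\eta)\psi_\nu+\sum_{\nu'+\nu''=\nu}b(\xi_{\nu'},\xi_{\nu''}+\eta)\psi_{\nu'}\theta_{\nu''}.
\]
So \eqref{nf} holds with $R_0=Q_0-\ii a$ and $R_\nu=Q_\nu-\ii a\theta_\nu$ for $\nu\ne0$. By \eqref{bm} and \eqref{a},
\[
R_0=-\sum_{\nu'}(\xi_{\nu'}\wedge\eta)\psi_{\nu'}\theta_{-\nu'},
\]
and we take $r_0=\sum|\xi_{\nu'}|\psi_{\nu'}^*\chi_{-\nu'}^*$ for the term $\nu=0$ in \eqref{rho}.

For $\nu\ne0$, the scalar product of \eqref{H} with $\ii\eta$ reads
\[
\dot\theta_\nu+|\xi_\nu|^2\theta_\nu+(\xi_\nu\wedge\eta)\psi_\nu+\sum_{\nu'+\nu''=\nu}b(\xi_{\nu'},\xi_{\nu''})\psi_{\nu'}\theta_{\nu''}=\ii\eta\cdot H_\nu .
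\]
Inserting this in $Q_\nu$ and using \eqref{bm}, we find
\begin{align*}
R_\nu={}&\ii\eta\cdot H_\nu+(2\xi_\nu\cdot\eta-\ii a)\theta_\nu+m(\eta,\xi_\nu+\eta)\psi_\nu\\
&+\sum_{\nu'+\nu''=\nu}\big(m(\xi_{\nu'},\xi_\nu+\eta)-m(\xi_{\nu'},\xi_\nu)-\xi_{\nu'}\wedge\eta\big)\psi_{\nu'}\theta_{\nu''}.
\end{align*}
We now use \eqref{mlip}, the bound $|\theta_\nu|\le|\eta|\chi_\nu^*$, and the elementary inequalities
\[
\sqrt\mu\,|\eta|\le|\eta|^2+\mu,\qquad|\eta|\min\Big\{1,\frac{|\eta|}{|\xi_\nu|}\Big\}\le\frac{|\eta|^2+\mu}{\lambda_\mu(\xi_\nu)} .
\]
They show that we may take
\[
r_\nu=\mu^{-1/2}H_\nu^*+\jb{\xi_\nu}^2(\psi_\nu^*+\chi_\nu^*)+\sum_{\nu'+\nu''=\nu}\Big(|\xi_{\nu'}|+\frac{4|\xi_{\nu'}|^2}{\lambda_\mu(\xi_\nu)}\Big)\psi_{\nu'}^*\chi_{\nu''}^* .
\]
This choice also covers $|\eta|>1$. Summing over $\nu$ gives \eqref{rho}.
\end{proof}

Once the time derivative of the argument is cancelled, \eqref{nf} becomes the identity
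\[
\dot S-\Delta T+B(\psi,T\,\cdot)=T(-\Delta+\ii A)+R
\]
at fixed time. By \eqref{H} we have $|\dot\chi|_0<\infty$, so it extends by continuity to all the superpositions of plane waves used below.

For $0<\mu<1$ define
\begin{equation}\label{delta}
K(\mu)=\inf\{|\nu|:\nu\ne0,\ |\xi_\nu|<\mu^{1/20}\},\qquad\delta(\mu)=\frac{\log(1/\mu)}{K(\mu)},
\end{equation}
with $\delta(\mu)=0$ if the set is empty. Then every $\nu\neq0$ satisfies
\begin{equation}\label{dich}
|\xi_\nu|\ge\mu^{1/20}\qquad\text{or}\qquad\ee^{-\delta(\mu)|\nu|}\le\mu .
\end{equation}

\begin{lemma}\label{Linv}
In Lemma \ref{Lnf} assume $0<\mu<1$ and $\rho\le1/4$. Let $\delta(\mu)\le\sigma'\le\sigma$, and let $h$ be real with $|h|_{\sigma'}<\infty$. Then $(L_\psi+\mu)\phi=h$ has a real solution with $C^1$ coefficients and
\[
\|\phi\|_{\sigma'-\delta(\mu)}\le16\,\mu^{-1/10}|h|_{\sigma'} .
\]
\end{lemma}

\begin{proof}
A right inverse $G$ of $\DD+\mu$ is given by
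\[
(Gk)_\nu(t)=\int_{-\infty}^t\exp\Big(-(|\xi_\nu|^2+\mu)(t-t')-\ii\int_{t'}^ta(t'',\xi_\nu)\,\dd t''\Big)k_\nu(t')\,\dd t' .
\]
Because $a$ is real, it does not affect the modulus of the kernel. Therefore
\begin{equation}\label{G}
(Gk)_\nu^*\le\frac{k_\nu^*}{|\xi_\nu|^2+\mu},
\end{equation}
however large $a$ may be compared with $|\xi_\nu|^2$.

By \eqref{nf} we have $(L_\psi+\mu)TG=1+S+RG$. By \eqref{S}, \eqref{rho} and \eqref{G}, the norm of $S+RG$ with respect to $|\cdot|_{\sigma'}$ is at most $\beta+\rho\le1/2$. Hence
\[
\phi=TG(1+S+RG)^{-1}h
\]
is a solution. All the operators involved preserve reality. Finally, \eqref{dich} gives
\[
\ee^{-\delta(\mu)|\nu|}\,\frac{\jb{\xi_\nu}^2}{|\xi_\nu|^2+\mu}\le4\mu^{-1/10},
\]
and the estimate follows from \eqref{G} and \eqref{S}.
\end{proof}

\section{The nonlinear equation}\label{s4}

We solve for $\psi$ and its corrector together. At step $n$ we use an artificial friction $\mu_n$, where $\mu_{n+1}=\mu_n^{3/2}$, and we write $\delta_n=\delta(\mu_n)$. The arithmetic conditions enter the iteration only through the following lemma.

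\begin{lemma}\label{Ldec}
For every sufficiently small $\mu_0$ there are numbers $\sigma_n>0$ and a decomposition $\Psi=\sum_{n\ge0}\Psi^{(n)}$ into real series such that
\begin{equation}\label{dec}
\sigma_{n+1}\le\sigma_n-3\delta_n,\qquad\|\Psi^{(n)}\|_{\sigma_n}\le\kappa\mu_n,\qquad\text{where }\kappa=3\e/\mu_0,
\end{equation}
and
\begin{equation}\label{reg}
\sum_{n\ge0}\mu_n^{1/2}\sup_\nu W_2(\nu)\ee^{-\sigma_n|\nu|}<\infty .
\end{equation}
Neither the threshold on $\mu_0$ nor the numbers $\sigma_n$ depend on $f$.
\end{lemma}

\begin{proof}
Suppose first that Assumption \ref{A1} holds. To each $n$ with $K(\mu_n)<\infty$ attach the least $j\ge0$ such that $K(\mu_n)\le2^j$. Then $\alpha_j<\mu_n^{1/20}$ and $\delta_n\le2^{1-j}\log(1/\mu_n)$. The numbers $\log(1/\mu_n)$ grow geometrically with ratio $3/2$, so those attached to a given $j$ add up to at most $60\log(1/\alpha_j)$. Thus
\[
\sum_n\delta_n\le120\sum_{j\,:\,\alpha_j<\mu_0^{1/20}}2^{-j}\log\frac1{\alpha_j},
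\]
which tends to zero with $\mu_0$. We can then take $\sigma_n=\bar\sigma/2-3\sum_{k<n}\delta_k\ge\bar\sigma/4$, with $\Psi^{(0)}=\Psi$ and $\Psi^{(n)}=0$ for $n\ge1$.

Under Assumption \ref{A2} put $r=s-3\tau>30\tau$ and $\sigma_n=\mu_n^{3/(2r)}$. We have $\delta(\mu)\le\gamma^{-1/\tau}\mu^{1/(20\tau)}\log(1/\mu)$ and $3/(2r)<1/(20\tau)$. So the first inequality in \eqref{dec} holds for small $\mu_0$. Let $\Psi^{(0)}$ consist of the modes with $|\nu|\le1/\sigma_0$, and $\Psi^{(n)}$ of those with $1/\sigma_{n-1}<|\nu|\le1/\sigma_n$. Then
\[
\|\Psi^{(0)}\|_{\sigma_0}\le3\e,\qquad\|\Psi^{(n)}\|_{\sigma_n}\le3\sigma_{n-1}^r\e=3\mu_n\e\quad(n\ge1).
\]
The supremum in \eqref{reg} is $O(\sigma_n^{-10\tau})=O(\mu_n^{-15\tau/r})$, and $15\tau/r<1/2$.
\end{proof}

\begin{lemma}\label{Lit}
Assume \eqref{dec}, with $\kappa\le1$ and with $\mu_0$ below an absolute constant. Put $\beta=2\kappa\mu_0^{1/2}$. Then \eqref{psi} has a real solution $\psi$, which admits a corrector $\chi$, and
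\[
\|\psi\|_0+\|\chi\|_0\le\beta,\qquad N_{0,0}(\psi,\chi)\le\beta .
\]
\end{lemma}

\begin{proof}
We construct real series $\psi^n,\chi^n$ whose defects
\[
E^n=(\partial_t-\Delta)\Big(\psi^n-\sum_{k\le n}\Psi^{(k)}\Big)+\tfrac12B(\psi^n,\psi^n),\qquad H^n=L_{\psi^n}\chi^n-\nabla^\perp\psi^n
\]
satisfy, with $\psi^{-1}=\chi^{-1}=0$,
\begin{align}
|E^n|_{\sigma_n}+|H^n|_{\sigma_n}&\le4\kappa\mu_n,\label{I1}\\
\|\psi^n-\psi^{n-1}\|_{\sigma_n}+\|\chi^n-\chi^{n-1}\|_{\sigma_n}&\le\kappa\mu_n^{1/2}.\label{I2}
\end{align}
For $n=0$ take $\psi^0=\Psi^{(0)}$ and $\chi^0=0$. Suppose that \eqref{I1} and \eqref{I2} hold up to the index $n$. Summing \eqref{I2} gives $\|\psi^k\|_{\sigma_k}+\|\chi^k\|_{\sigma_k}\le\beta$ for $k\le n$. In the rest of the proof $C$ is an absolute constant.

We first check that Lemma \ref{Linv} applies. Let $N_k=N_{\sigma_k-\delta_k,\mu_k}(\psi^k,\chi^k)$, and let
\[
Z_k(\nu)=\ee^{(\sigma_k-\delta_k)|\nu|}/\lambda_{\mu_k}(\xi_\nu)
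\]
be the corresponding weight in \eqref{N}. By \eqref{dich},
\[
Z_k(\nu)\le\ee^{\sigma_k|\nu|}\min\{|\xi_\nu|^{-1},\mu_k^{-1/20}\}.
\]
For $k\ge1$ we have $\mu_k^{-1/20}\le\mu_{k-1}^{-1/2}$ and $\sigma_k\le\sigma_{k-1}-\delta_{k-1}$. Hence $Z_k\le Z_{k-1}$. Expanding the products in \eqref{N} in terms of the increments \eqref{I2}, we obtain
\[
N_k\le N_{k-1}+\mu_k^{-1/20}\,\beta\,\kappa\mu_k^{1/2},\qquad N_{-1}=0 .
\]
It follows that $N_n\le\beta$. For the pair $(\psi^n,\chi^n)$, with $\sigma=\sigma_n-\delta_n$ and $\mu=\mu_n$, we thus have $\rho\le6\beta+4\kappa\mu_n^{1/2}\le1/4$.

Using Lemma \ref{Linv} twice, the second time componentwise, we solve
\[
(L_{\psi^n}+\mu_n)\phi=-E^n,\qquad(L_{\psi^n}+\mu_n)z=-H^n-B(\phi,\chi^n)+\nabla^\perp\phi .
\]
By \eqref{I1} and \eqref{Bnorm},
\[
\|\phi\|_{\sigma_n-2\delta_n}\le C\kappa\mu_n^{9/10},\qquad\|z\|_{\sigma_n-3\delta_n}\le C\kappa\mu_n^{4/5}.
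\]
Write $P=\Psi^{(n+1)}$, and set $\psi^{n+1}=\psi^n+\phi+P$ and $\chi^{n+1}=\chi^n+z$. Since $\mu_{n+1}^{1/2}=\mu_n^{3/4}$ and $3/4<4/5$, inequality \eqref{I2} holds at step $n+1$. The new defects are
\begin{align*}
E^{n+1}&=-\mu_n\phi+\tfrac12B(\phi,\phi)+B(\psi^n+\phi+\tfrac12P,P),\\
H^{n+1}&=-\mu_nz+B(\phi,z)+B(P,\chi^{n+1})-\nabla^\perp P .
\end{align*}
Consequently
\[
|E^{n+1}|_{\sigma_{n+1}}+|H^{n+1}|_{\sigma_{n+1}}\le C\kappa\mu_n^{17/10}+3\kappa\mu_{n+1}\le4\kappa\mu_{n+1},
\]
and the induction is complete.

By \eqref{I2} the sequences converge in $\|\cdot\|_0$. By \eqref{I1} the time derivative of each Fourier coefficient also converges uniformly, and the limits have zero defects. Since $(\partial_t-\Delta)\Psi=g$, the limit $\psi$ solves \eqref{psi}. The bound on $N_{0,0}$ follows from $N_n\le\beta$ and Fatou's lemma.
\end{proof}

Fix $\mu_0$ so that both lemmas apply. Then $\beta\le C\e$, and \eqref{I2} and \eqref{reg} give the estimate in Theorem \ref{T1}(i). The equation implies $|\xi_\nu|^2\psi_\nu^*\le g_\nu^*+\frac12B(\psi,\psi)_\nu^*$. Together with $|\xi+\eta|\,|b(\xi,\eta)|\le2|\xi||\eta|(|\xi|+|\eta|)$, this shows that
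\[
\sum_\nu\big(|\xi_\nu|^3\psi_\nu^*+|\xi_\nu|\,\dot\psi_\nu^*\big)<\infty .
\]
So $U$ is a classical solution, with a pressure given by an absolutely convergent Fourier series.

From now on $T$, $\DD$ and $R$ are those of the pair $(\psi,\chi)$. Lemma \ref{Lnf} applies with $\sigma=\mu=0$ and $\rho\le6\beta$. We assume $\beta\le10^{-3}$, and that the constant $r_0$ of Theorems \ref{T1} and \ref{T2} is at most $10^{-2}$.

\begin{lemma}\label{Luniq}
Let $\psi'$ solve \eqref{psi} on $\R$ with right-hand side $g'$. If $|g'|_0$ and $\|\psi'\|_0$ are finite and $|\psi'|_0\le r_0$, then $|\nabla(\psi'-\psi)|_0^2\le|g'-g|_0$.
\end{lemma}

\begin{proof}
Put $\phi=\psi'-\psi$ and $w=T^{-1}\phi$. Then $\|w\|_0<\infty$ by \eqref{S}. The coefficients of $w$ are $C^1$, because $|\dot\phi|_0$ and $|\dot\chi|_0$ are finite. By \eqref{nf},
\[
\DD w=T^{-1}\big(g'-g-Rw-\tfrac12B(\phi,\phi)\big).
\]
Each $w_\nu$ is bounded on $\R$, so it is given by the integral in the proof of Lemma \ref{Linv} with $\mu=0$. Hence
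\[
|\Delta w|_0\le|\DD w|_0\le2\big(|g'-g|_0+6\beta|\Delta w|_0+|\nabla\phi|_0^2\big).
\]
On the other hand $|w|_0\le(r_0+\beta)/(1-\beta)$. By \eqref{S} and the Cauchy--Schwarz inequality,
\[
|\nabla\phi|_0^2\le(1+\beta)^2|w|_0|\Delta w|_0\le\tfrac1{80}|\Delta w|_0 .
\]
Therefore $|\Delta w|_0\le4|g'-g|_0$, and the claim follows.
\end{proof}

This proves the inequality in Theorem \ref{T1}(ii). Now return to the original frame and take for $U'$ a time translate of $U$. Every period of $f$ is then a period of $U$. Moreover $\sum|\xi_\nu|^{-1}f_\nu^*<\infty$, so sufficiently accurate common almost periods of finitely many $f_\nu$ are almost periods of $U$. The proof of Theorem \ref{T1} is complete.

\section{The Cauchy problem}\label{s5}

If $u=U+\nabla^\perp\phi$, then
\begin{equation}\label{pert}
(\partial_t-\Delta)\phi=-B(\psi+\tfrac12\phi,\phi).
\end{equation}
In terms of $w=T^{-1}\phi$ this becomes
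\begin{equation}\label{w}
\DD w=-T^{-1}\big(Rw+\tfrac12B(Tw,Tw)\big).
\end{equation}
Lemma \ref{Lnf} holds for every $\eta\in\R^2$, so the perturbation need not share the frequencies of the force.

\begin{lemma}
Statement (i) of Theorem \ref{T2} holds if $r_0$ and $\beta$ are below an absolute constant.
\end{lemma}

\begin{proof}
Let $\Lambda$ be the countable group generated by the $\xi_\nu$ and by the wave vectors of $u_0$. At fixed time set
\[
[\phi]_j=\sum_{\eta\in\Lambda\setminus\{0\}}|\eta|^j|\phi_\eta|,\qquad y(t)=[\phi(t)]_1 .
\]
Then $\|u(t)-U(t)\|_{L^\infty}\le y(t)$ and $[\phi(0)]_0\le r_0+\beta$.

We have $[\ee^{t\Delta}h]_1\le t^{-1/2}[h]_0$ and $[B(\phi,\phi')]_0\le2[\phi]_1[\phi']_1$. So Duhamel's formula for \eqref{pert} can be solved by contraction. The solution continues as long as $y$ stays bounded, and there is an absolute constant $t_0\in(0,1]$ such that
\begin{equation}\label{loc}
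y(t)\le2y(t')\qquad\text{whenever }0\le t-t'\le t_0(1+y(t'))^{-2}.
\end{equation}
The right-hand side of \eqref{pert} is continuous in $[\cdot]_0$. Hence $\phi$ is continuous in $[\cdot]_0$, and $[\phi]_2$ and $[\dot\phi]_0$ are locally integrable. The same holds for $w$, because $S(t)$ is $C^1$ in operator norm and $[Sw]_2\le4\beta[w]_0$.

We now estimate $w$ as in \cite{LL}. Since $a$ is real, for almost every $t$ we have
\[
\frac{\dd}{\dd t}|w_\eta|+|\eta|^2|w_\eta|\le|(\DD w)_\eta| .
\]
Also $y^2\le4[w]_1^2\le4[w]_0[w]_2$, and \eqref{w} gives $[\DD w]_0\le2(6\beta[w]_2+y^2)$. Summing over $\eta$,
\[
\frac{\dd}{\dd t}[w]_0+\big(1-12\beta-8[w]_0\big)[w]_2\le0 .
\]
The factor in front of $[w]_2$ exceeds $1/2$ at $t=0$. Hence $[w]_0$ never increases, and over the whole interval of existence
\begin{equation}\label{L2t}
\int y^2\,\dd t\le8[w(0)]_0^2\le32[\phi(0)]_0^2 .
\end{equation}

By \eqref{loc}, $y(t')\ge y(t)/2$ for all $t'\ge0$ with $0\le t-t'\le t_0(1+y(t))^{-2}$. If $t'=0$ is among these times, then $y(t)\le2y(0)$. Otherwise, and in particular for $t>1$,
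\[
\frac{t_0\,y(t)^2}{4(1+y(t))^2}\le\int_{\max\{0,t-1\}}^ty^2\,\dd t' .
\]
For small $r_0$ and $\beta$, this and \eqref{L2t} give $y(t)\le\max\{2y(0),C[\phi(0)]_0\}$. So the solution is global and obeys the stated bound. The last integral tends to zero by \eqref{L2t}, and hence so does $y$.
\end{proof}

\begin{lemma}
Statement (ii) of Theorem \ref{T2} holds if $\beta(1+\|v_0\|_{L^2})$ is below an absolute constant.
\end{lemma}

\begin{proof}
In this proof $\|\cdot\|$ is the norm of $L^2(\R^2)$ and $C$ is absolute. Since $U$ and $\nabla U$ are bounded, the usual energy method gives a unique global solution with
\[
u-U=\nabla^\perp\phi\in C([0,\infty);L^2)\cap L^2_{\rm loc}([0,\infty);H^1).
\]
By \eqref{bmult}, $B(\phi,\phi')$ is a bounded Fourier multiplier applied to $\nabla\phi\otimes\nabla\phi'$. In view of Ladyzhenskaya's inequality $\|h\|_{L^4}^2\le C\|h\|\|\nabla h\|$, we may normalise $\phi$ so that \eqref{pert} holds with $\dot\phi\in L^2_{\rm loc}([0,\infty);L^2)$.

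By Plancherel's theorem,
\[
\|Sh\|\le\beta\|h\|,\qquad\|\nabla Sh\|\le\beta\|\nabla h\|,\qquad\|Rh\|\le6\beta\|\Delta h\| .
\]
Likewise $\|Sh\|_{H^2}+\|\dot Sh\|\le C\min\{\|h\|,\|\nabla h\|\}$. Thus $w=\phi-(1+S)^{-1}S\phi$ is well defined and satisfies $Tw=\phi$. It has the same regularity as $\phi$, and it solves \eqref{w}.

Let $F(\eta)=|\eta||\hat w(\eta)|$. Ladyzhenskaya's inequality, applied to the inverse Fourier transform of $F$, gives $\|F*F\|\le C\|\nabla w\|\|\Delta w\|$. Moreover
\[
|\zeta|\,|\widehat{Sw}(\zeta)|\le\sum_\nu\jb{\xi_\nu}\chi_\nu^*\,F(\zeta-\xi_\nu).
\]
With the bound on $b$ in \eqref{bm}, this yields
\[
\|B(w,w)\|\le C\|\nabla w\|\|\Delta w\|,\qquad\|B(Tw,Tw)-B(w,w)\|\le C\beta\|\nabla w\|\|\Delta w\| .
\]
Since $T^{-1}-1$ has norm at most $2\beta$ on $L^2$, equation \eqref{w} implies
\[
\|\DD w+\tfrac12B(w,w)\|\le C\beta(1+\|\nabla w\|)\|\Delta w\| .
\]

Take the scalar product with $-\Delta w$. The term $\ii Aw$ contributes nothing because $a$ is real. The term $B(w,w)$ contributes nothing because advection conserves energy. We get
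\[
\frac12\frac{\dd}{\dd t}\|\nabla w\|^2+\|\Delta w\|^2\le C\beta(1+\|\nabla w\|)\|\Delta w\|^2 .
\]
Under the smallness hypothesis, $\|\nabla w\|$ therefore never increases and $\int_0^\infty\|\Delta w\|^2\dd t<\infty$. In particular $\|\nabla\phi(t)\|\le\frac{1+\beta}{1-\beta}\|v_0\|$ and $\int_0^\infty\|\DD w\|^2\dd t<\infty$.

Finally, Duhamel's formula for $\DD$ and the Cauchy--Schwarz inequality give, for $t\ge t_1$,
\[
\|\nabla w(t)\|\le\|\ee^{(t-t_1)\Delta}\nabla w(t_1)\|+\Big(\int_{t_1}^\infty\|\DD w\|^2\dd t'\Big)^{1/2}.
\]
Letting first $t\to\infty$ and then $t_1\to\infty$, we conclude that $\|\nabla w(t)\|\to0$.
\end{proof}

The two lemmas prove Theorem \ref{T2}.

\section{Liouville frequencies and three-dimensional flows}\label{s6}

Theorem \ref{T3} follows from the next two lemmas.

\begin{lemma}\label{Lnec}
Let $f$ be steady, with $\sum|f_\nu|<\infty$, and let $\xi_\nu\ne0$ on $\Z^d_*$. If \eqref{NS} has a distributional solution with $|u|\le M$ on $(0,\infty)\times\R^2$, then
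\[
|\xi_\nu\wedge f_\nu|\le M|\xi_\nu|^3+M^2|\xi_\nu|^2\qquad\text{for all }\nu .
\]
\end{lemma}

\begin{proof}
Take a non-negative $\Theta\in C_c^\infty((0,\infty)\times\R^2)$ with integral one. Test the curl of \eqref{NS} against $\ell^{-3}\Theta(t/\ell,x/\ell)\ee^{-\ii\xi_\nu\cdot x}$, move all derivatives onto the test function, and let $\ell\to\infty$. Terms in which $\Theta$ is differentiated are $O(1/\ell)$. The modulus of the force term tends to $|\xi_\nu\wedge f_\nu|$. What remains of the viscous and quadratic terms is bounded by $M|\xi_\nu|^3$ and $M^2|\xi_\nu|^2$, respectively.
\end{proof}

Under the hypothesis of Theorem \ref{T3}(i), choose $\nu_1,\nu_2,\dots$, distinct up to sign, with $W(\nu_j)|\xi_{\nu_j}|\le4^{-j}$. For any $\kappa>0$ the force
\[
f=\kappa\sum_{j\ge1}2^j\xi_{\nu_j}^\perp\cos(\xi_{\nu_j}\cdot x)
\]
satisfies $\|f\|_W\le\kappa$ and $|\xi_{\nu_j}\wedge f_{\nu_j}|=\kappa2^{j-1}|\xi_{\nu_j}|^2$. This contradicts the inequality of Lemma \ref{Lnec} for every $M$.

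In $\R^3$ consider
\[
U=c+\kappa V,\qquad c=(1,-1,0),\qquad V=(\cos x_2,\ \cos x_1,\ \cos x_1+\cos x_2).
\]
This is a steady solution for the force $(U\cdot\nabla)U-\Delta U$, which is a trigonometric polynomial of zero average and size $O(\kappa)$.

\begin{lemma}
For every small $\kappa>0$, the Navier--Stokes equations linearised at $U$ have an exponentially growing solution which is periodic in space.
\end{lemma}

\begin{proof}
We look for a solution $\ee^{\lambda t+\ii qx_3}v(x_1,x_2)$ with $v\in L^2(\mathbb T^2;\mathbb C^3)$ and $\overline{v_3}=0$. Here a bar denotes the average over $\mathbb T^2$. Put $\nabla_q=(\partial_1,\partial_2,\ii q)$. Let $P_q$ act on the Fourier mode $k\ne0$ as the projection onto the plane orthogonal to $(k,q)$, and on the mode $k=0$ as the horizontal projection. For real $q\ne0$ this is the Leray projection. The operators
\[
\LL_qv=(\Delta-q^2)v-P_q\nabla_q\cdot(U\otimes v+v\otimes U)
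\]
have a common domain and compact resolvent, and they depend analytically on $q$ near $0$.

The range of $\LL_0$ consists of functions of zero average. On such functions $\LL_0$ is invertible for $\kappa=0$, and hence for small $\kappa$. So $0$ is a semisimple double eigenvalue. Its eigenvectors $v^h$ are labelled by their averages $h=(h_1,h_2,0)$, and its spectral projection is $v\mapsto v^{\bar v}$.

One has $v^h=h+\kappa z+O(\kappa^2)$, where $(c\cdot\nabla-\Delta)z=-(h\cdot\nabla)V$. Explicitly,
\[
z=\tfrac12h_1(\sin x_1-\cos x_1)(0,1,1)+\tfrac12h_2(\sin x_2+\cos x_2)(1,0,1).
\]
The eigenvalues of $\LL_q$ issuing from a semisimple zero eigenvalue are $q\lambda'+o(q)$, where $\lambda'$ runs over the eigenvalues of the compression of $\partial_q\LL_q|_{q=0}$ by the spectral projection \cite[Chapters II and VII]{Ka}. Here the compression is
\[
(h_1,h_2)\longmapsto-\ii\big(\,\overline{U_3v^h_j+v^h_3U_j}\,\big)_{j=1,2}=-\frac{\ii\kappa^2}2(h_2,-h_1)+O(\kappa^3).
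\]
Its eigenvalues are $\pm\kappa^2/2+O(\kappa^3)$. Hence for small $q>0$ there is an eigenvalue $\lambda$ with positive real part. Its eigenvector satisfies $(\lambda-\Delta+q^2)\nabla_q\cdot v=0$, and so is divergence-free.
\end{proof}

In three dimensions, then, the real number $a$ of \eqref{a} is replaced by a real $2\times2$ matrix, whose eigenvalues need not be real.

\section{Conclusions and open problems}\label{s7}

At small Reynolds number, viscosity alone controls a planar fluid under quasi-periodic stirring, although the nonlinearity excites arbitrarily long waves. Some smallness is needed for Theorem \ref{T2}, since already the Kolmogorov flow is unstable to long waves above a critical Reynolds number \cite{MS}. We do not know whether solutions remain bounded beyond such an instability. The growth problem of \cite{Z,Ga} for general bounded data is also outside the scope of our method.

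There is a gap between our hypotheses and the obstruction in Theorem \ref{T3}(i). For analytic forces, that obstruction requires $|\xi_\nu|$ to be exponentially small along a sequence, which is more than the failure of the Bryuno condition. For finitely smooth forces it only rules out $s<\tau$ when $\tau$ is the exact Diophantine exponent. The factor $33$ in Assumption \ref{A2} has not been optimised, and it would be of interest to find the sharp thresholds.

Finally, the three-dimensional instability does not exclude the existence of unstable quasi-periodic steady flows. The divisors are then genuinely shifted, and we leave open whether such flows exist for every mean velocity.

\begin{thebibliography}{99}

\bibitem{AZ} P. Anthony, S. Zelik, \emph{Infinite-energy solutions for the Navier--Stokes equations in a strip revisited}, arXiv:1311.3128.

\bibitem{CZ} V. Chepyzhov, S. Zelik, \emph{Infinite energy solutions for dissipative Euler equations in $\R^2$}, J. Math. Fluid Mech. 17 (2015); arXiv:1501.00684.

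\bibitem{DF} B. Dubrulle, U. Frisch, \emph{Eddy viscosity of parity-invariant flow}, Phys. Rev. A 43 (1991), 5355--5364.

\bibitem{FSS} U. Frisch, Z.-S. She, P.-L. Sulem, \emph{Large-scale flow driven by the anisotropic kinetic alpha effect}, Physica D 28 (1987), 382--392.

\bibitem{F1} M. Fujii, \emph{Ill-posedness of the two-dimensional stationary Navier--Stokes equations on the whole plane}, Ann. PDE 10 (2024).

\bibitem{F2} M. Fujii, \emph{Time-periodic solutions to the Navier--Stokes equations on the whole space including the two-dimensional case}, arXiv:2312.10878.

\bibitem{Ga} Th. Gallay, \emph{Infinite energy solutions of the two-dimensional Navier--Stokes equations}, arXiv:1411.5156.

\bibitem{GS} Th. Gallay, S. Slijep\v cevi\'c, \emph{Uniform boundedness and long-time asymptotics for the two-dimensional Navier--Stokes equations in an infinite cylinder}, arXiv:1402.6563.

\bibitem{Ge} G. Gentile, \emph{Quasi-periodic motions in strongly dissipative forced systems}, Ergodic Theory Dynam. Systems 30 (2010), 1457--1469.

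\bibitem{GIMS} Y. Giga, K. Inui, A. Mahalov, J. Saal, \emph{Uniform global solvability of the rotating Navier--Stokes equations for nondecaying initial data}, Indiana Univ. Math. J. 57 (2008), 2775--2791.

\bibitem{GMS} Y. Giga, S. Matsui, O. Sawada, \emph{Global existence of two-dimensional Navier--Stokes flow with nondecaying initial velocity}, J. Math. Fluid Mech. 3 (2001), 302--315.

\bibitem{GKR} J. Guillod, M. Korobkov, X. Ren, \emph{Existence and uniqueness for plane stationary Navier--Stokes flows with compactly supported force}, arXiv:2111.11042.

\bibitem{Ka} T. Kato, \emph{Perturbation Theory for Linear Operators}, 2nd ed., Springer, 1976.

\bibitem{Ko} S. M. Kozlov, \emph{Reducibility of quasiperiodic differential operators and averaging}, Trudy Moskov. Mat. Obshch. 46 (1983), 99--123.

\bibitem{LL} Z. Lei, F. Lin, \emph{Global mild solutions of Navier--Stokes equations}, Comm. Pure Appl. Math. 64 (2011), 1297--1304.

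\bibitem{LGJV} R. de la Llave, A. Gonz\'alez, \`A. Jorba, J. Villanueva, \emph{KAM theory without action-angle variables}, Nonlinearity 18 (2005), 855--895.

\bibitem{MS} L. D. Meshalkin, Ya. G. Sinai, \emph{Investigation of the stability of a stationary solution of a system of equations for the plane movement of an incompressible viscous liquid}, J. Appl. Math. Mech. 25 (1961), 1700--1705.

\bibitem{Mon} R. Montalto, \emph{The Navier--Stokes equation with time quasi-periodic external force: existence and stability of quasi-periodic solutions}, arXiv:2005.13354.

\bibitem{Mo} J. Moser, \emph{A rapidly convergent iteration method and non-linear partial differential equations I, II}, Ann. Scuola Norm. Sup. Pisa 20 (1966), 265--315 and 499--535.

\bibitem{ST} X. Sun, P. Topalov, \emph{Spatially quasi-periodic solutions of the Euler equation}, arXiv:2209.10022.

\bibitem{Z} S. Zelik, \emph{Infinite energy solutions for damped Navier--Stokes equations in $\R^2$}, J. Math. Fluid Mech. 15 (2013), 717--745.

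\bibitem{Un} \emph{Stationary Navier--Stokes equations around a uniform flow on the whole plane: existence, uniqueness, and asymptotic stability}, preprint, arXiv:2612.41203.

\end{thebibliography}

\end{document}
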